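\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[linktocpage]{hyperref}

\newcommand{\defl}{\mathrel{\mathop:}=}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\title{An elementary counterexample to the Hermite ring conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sch\"appi's theorem that stably free modules over
polynomial rings need not be extended. Our module is the kernel of an explicit
row of length three, and the ground ring has dimension two.
\end{abstract}

\maketitle

\section{Introduction}

All rings are commutative. A module is \emph{stably free} if it becomes free of
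finite rank after adding a free module of finite rank, and a ring is
\emph{Hermite} if every such module over it is free. Lam asked in
\cite[p.~XI]{LAM_OLD} whether this property passes from $R$ to $R[t]$. The
assertion that it does became known as the Hermite ring conjecture.

An equivalent question, due to Swan \cite[p.~114]{SWAN}, is whether every stably
free $R[t]$-module is \emph{extended}, that is, of the form
$P_0 \otimes_R R[t]$ (for the equivalence see \cite[Proposition~V.3.4]{LAM}).
Sch\"appi \cite[Theorem~1.1]{SCHAEPPI} showed that the answer is no. We give a
new proof of his theorem, in the following explicit form.

\begin{thm}\label{thm:main}
Let $R \defl \mathbb{F}_2(u,v)[x,y,z]/(x^2+uy^2+vz^2)$. The kernel $P$ of
\[
(1+tx,\;y,\;z) \colon R[t]^3 \rightarrow R[t]
\]
is a stably free $R[t]$-module which is not extended from $R$.
\end{thm}

The only earlier proof known to us is the one in \cite{SCHAEPPI}. It obtains a
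module by Milnor patching from a nontrivial class in symplectic $K_1$. Detecting
this class takes the symplectic Steinberg group, homotopy invariance of
$K_2\mathrm{Sp}$ (deduced from the Grothendieck--Witt theory of stable
$\infty$-categories), and theorems of van der Kallen, Knebusch and Kopeiko. Our
proof uses no $K$-theory and no patching. Its tools are division of polynomials,
Hensel's lemma, and Witt's cancellation theorem over a field. Imperfect fields of
characteristic $2$ and Pfister forms already play a central role in
\cite{SCHAEPPI}. Our row is a specialization of the one in Murthy's
$(a,b,c)$-problem, whose link with the conjecture goes back to Roitman (see
\cite[\S 1]{SCHAEPPI_SYMPLECTIC}). As a by-product we answer that problem, see
Corollary~\ref{cor:murthy}.

The idea is to regard the cone $x^2+uy^2+vz^2=0$ as the reduction modulo $2$ of
the ``sphere'' $(x-2)^2+uy^2+vz^2=4$, and to imitate the proof of the hairy ball
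theorem. A basis of $P$ gives two functions on the sphere which vanish at the two
poles, and whose other common zeros are not $2$-adically integral
(\S\ref{section:row}). The indices of all the zeros add up to zero in the Witt
ring, and the nonintegral zeros drop out after multiplication by the form
$\langle 1,u,v,uv\rangle$ (\S\ref{section:index}). It follows that this form
represents an element congruent to $1+4t$ modulo $8$, which is impossible
(\S\ref{section:nontriviality}).

The methods of \S\ref{section:index} are not new, although we prove what we need
directly. The bilinear form used there is that of Scheja and Storch
\cite{SCHEJA_STORCH}, and its interpretation as an index is due to Eisenbud and
Levine \cite{EISENBUD_LEVINE} and to Khimshiashvili \cite{KHIMSHIASHVILI}.
Counting zeros on an affine quadric modulo the contribution of the points at
infinity is the idea behind the hairy ball theorem of Ananyevskiy and Levine over
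fields of characteristic different from $2$ \cite{ANANYEVSKIY_LEVINE} (see also
\cite{ANANYEVSKIY_FASEL}). What we add is the choice of the example and the
$2$-adic lift which brings it within reach of this idea.

\section{The row}\label{section:row}

Put $k \defl \mathbb{F}_2(u,v,t)$ and $B \defl k[x,y,z]/(x^2+uy^2+vz^2)$, and
write $s \defl 1+tx$. The identity
\begin{equation}\label{eqn:unimodular}
s^2+t^2(uy^2+vz^2)=1
\end{equation}
holds in $R[t]$ and in its localization $B$, so the row $(s,y,z)$ is unimodular
over both rings. We want to show that its kernel over $B$ is not free. In this
section we reduce this to two statements about quadratic forms, which are proved
in the next two sections.

\begin{lemma}\label{lemma:matrix}
If the kernel of $(s,y,z) \colon B^3 \rightarrow B$ is free, then there is a
$2 \times 2$-matrix $N$ over $B$ with $\det N=s$ such that $s$ and the two
entries of $N \binom{y}{z}$ generate the unit ideal.
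\end{lemma}

\begin{proof}
Let $w_i=(a_i,b_i,c_i)$, $i=1,2$, be a basis of the kernel, and let
$w_0 \in B^3$ be sent to $1$. The matrix $G$ with columns $w_0,w_1,w_2$ is
invertible, and after rescaling $w_1$ it has determinant $1$. Since $(s,y,z)$ is
the first row of $G^{-1}$ and $2=0$ in $B$, we have
\begin{equation}\label{eqn:minors}
s=b_1c_2+b_2c_1, \qquad y=a_1c_2+a_2c_1, \qquad z=a_1b_2+a_2b_1.
\end{equation}
Set
\[
N \defl \begin{pmatrix}
sb_1+t^2uy\,a_1 & sc_1+t^2vz\,a_1 \\
sb_2+t^2uy\,a_2 & sc_2+t^2vz\,a_2
\end{pmatrix}.
\]
From $b_iy+c_iz=sa_i$ and \eqref{eqn:unimodular} we get
$N\binom{y}{z}=\binom{a_1}{a_2}$. Expanding the determinant with
\eqref{eqn:minors} gives $\det N=s^3+st^2(uy^2+vz^2)=s$. Finally, the ideal
$(s,a_1,a_2)$ contains $y$ and $z$ by \eqref{eqn:minors}, so it is the unit
ideal.
\end{proof}

We now pass to characteristic zero. Let $\cO$ be the completion of the discrete
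valuation ring $\mathbb{Z}[u,v,t]_{(2)}$ and let $K$ be its field of fractions.
Thus $\cO$ has uniformizer $2$ and residue field $k$. The absolute value of $K$
extends uniquely to each finite extension, which is again complete. Let
\[
q \defl x^2-4x+uy^2+vz^2, \qquad p_0 \defl (0,0,0), \qquad p_1 \defl (4,0,0).
\]
Then $\cO[x,y,z]/(2,q)=B$, and $p_0$, $p_1$ are the common zeros of $q$, $y$,
$z$. We write $\pi$ for the diagonal quadratic form $\langle 1,u,v,uv \rangle$
over $K$.

\begin{lemma}\label{lemma:hensel}
Let $L$ be a finite extension of $K$. If $q$ has a zero $(x,y,z) \in L^3$ with
$\max(|x|,|y|,|z|)>1$, then $\pi$ is isotropic over $L$.
\end{lemma}

\begin{proof}
Let $w$ be a coordinate of largest absolute value, and let $c \in \{1,u,v\}$ be
the coefficient of its square in $q$. The element $m \defl -x/(cw^2)$ satisfies
$|m|<1$, so Hensel's lemma provides $e \in L$ with $|e|<1$ and $e^2+e=m$. Then
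\[
c\bigl((1+2e)w\bigr)^2=cw^2(1+4m)=cw^2-4x.
\]
Since $x^2+uy^2+vz^2=4x$, replacing the coordinate $w$ by $(1+2e)w$ yields a
nontrivial zero of the subform $\langle 1,u,v \rangle$ of $\pi$.
\end{proof}

We call a matrix over $K[x,y,z]$ \emph{normalized} if it has the shape
\begin{equation}\label{eqn:normalized}
M=M_0+\begin{pmatrix} 2y^n & 0 \\ 0 & 2z^n \end{pmatrix},
\end{equation}
where $n \geq 1$ and the entries of $M_0$ have total degree less than $n$ in
$x,y,z$. To such a matrix we attach the polynomials $f$, $g$, $\delta$ given by
\[
\binom{f}{g} \defl M\binom{y}{z}, \qquad \delta \defl \det M.
\]

\begin{prop}\label{prop:reduction}
Suppose that the following two statements hold.
\begin{enumerate}
\item[(1)] (Index formula) Let $M$ be normalized, with
$\delta(p_0)\delta(p_1) \neq 0$. If $\pi$ is isotropic over every finite
extension of $K$ in which $q,f,g,\delta$ have a common zero, then $\pi$
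represents $\delta(p_1)/\delta(p_0)$ over $K$.
\item[(2)] (Nontriviality modulo $8$) The form $\pi$ represents no element of
$1+4t+8\cO$ over $K$.
\end{enumerate}
Then the kernel of $(s,y,z) \colon B^3 \rightarrow B$ is not free.
\end{prop}

\begin{proof}
Suppose it is free. Lift the matrix $N$ of Lemma~\ref{lemma:matrix} to a matrix
$M_0$ over $\cO[x,y,z]$, and define $M$ by \eqref{eqn:normalized} for some large
$n$. Then $M$ is a normalized lift of $N$.

By Lemma~\ref{lemma:matrix}, the images of $f,g,\delta$ generate the unit ideal
of $B$. Hence the ideal $(q,f,g,\delta)$ of $\cO[x,y,z]$ contains an element of
the form $1+2h$ with $h \in \cO[x,y,z]$. This polynomial does not vanish at any
point whose coordinates all have absolute value at most $1$. So
Lemma~\ref{lemma:hensel} applies to every common zero of $q,f,g,\delta$ in a
finite extension of $K$, and the isotropy hypothesis of (1) is satisfied.

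Since $\det N=s$, there is an $r \in \cO[x,y,z]$ with
$\delta \equiv 1+tx+2r$ modulo $q$. As $p_1 \equiv p_0$ modulo $4$, we obtain
\[
\delta(p_0) \equiv 1 \pmod 2, \qquad
\delta(p_1)-\delta(p_0)=4t+2\bigl(r(p_1)-r(p_0)\bigr) \equiv 4t \pmod 8.
\]
Thus $\delta(p_0)$ and $\delta(p_1)$ are units of $\cO$, and
$\delta(p_1)/\delta(p_0)$ lies in $1+4t+8\cO$. By (1) this element is represented
by $\pi$, contradicting (2).
\end{proof}

\section{The index formula}\label{section:index}

We identify quadratic forms over $K$ with symmetric bilinear forms. Two standard
facts will be used (see \cite[Chapter~I]{LAM_FORMS}). A nondegenerate form with a
totally isotropic subspace of half its dimension is hyperbolic, hence zero in the
Witt ring $W(K)$. By Witt cancellation, two nondegenerate forms of the same
dimension which agree in $W(K)$ are isometric.

Fix a normalized matrix $M$ and let $E \defl K[x,y,z]/(q,f,g)$. Order monomials
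by total degree, and then lexicographically with $x>y>z$. The leading monomials
of $q,f,g$ are $x^2$, $y^{n+1}$, $z^{n+1}$. They are pairwise coprime, so $q,f,g$
form a Gr\"obner basis by Buchberger's criterion (see \cite[Chapter~2]{CLO}).
This means that the monomials dividing
\[
\mu \defl xy^nz^n
\]
form a basis of $E$, and that every other monomial is equal in $E$ to a linear
combination of smaller basis monomials. Let $\varphi \colon E \rightarrow K$ be
the coefficient of $\mu$ in this basis. Then $\varphi$ vanishes on all monomials
smaller than $\mu$, in particular on all polynomials of degree at most $2n$. We
equip $E$ with the symmetric bilinear form $\beta(e,e') \defl \varphi(ee')$.

\begin{lemma}\label{lemma:hyperbolic}
The form $\beta$ is nondegenerate and hyperbolic.
\end{lemma}

\begin{proof}
Let $e \in E$ be nonzero, and let $m$ be the largest basis monomial occurring in
$e$, with coefficient $c \neq 0$. Then $e \cdot (\mu/m)$ is $c\mu$ plus a
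combination of smaller monomials, so $\beta(e,\mu/m)=c$. Hence $\beta$ is
nondegenerate. The basis monomials of degree at most $n$ span a totally isotropic
subspace. They make up half of the basis, because $m \mapsto \mu/m$ exchanges
them with the remaining ones.
\end{proof}

\begin{prop}\label{prop:index}
Suppose that $\delta(p_0)\delta(p_1) \neq 0$, and that $\pi$ is isotropic over
every finite extension of $K$ in which $q,f,g,\delta$ have a common zero. Then
$\delta(p_1)\pi \cong \delta(p_0)\pi$. In particular, $\pi$ represents
$\delta(p_1)/\delta(p_0)$.
\end{prop}

\begin{proof}
We first compute $\beta$ on the ideal $\delta E$. By Cramer's rule,
$\delta y=\delta z=0$ in $E$. Every $h \in K[x,y,z]$ is congruent modulo
$(q,y,z)$ to $h_0+h_1x$ for some $h_0,h_1 \in K$, and then
$\delta h=h_0\delta+h_1x\delta$ in $E$. By \eqref{eqn:normalized}, $\delta$ is
$4y^nz^n$ plus terms of lower degree, so $\varphi(\delta)=0$ and
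$\varphi(x\delta)=4$. Therefore
\begin{equation}\label{eqn:residue}
\varphi(\delta h)=4h_1=h(p_1)-h(p_0).
\end{equation}
The ideal $\delta E$ is spanned by $\delta x/4$ and $\delta(4-x)/4$, and by
\eqref{eqn:residue} the Gram matrix of these two elements is diagonal with
entries $\delta(p_1)$ and $-\delta(p_0)$. It is invertible, so
\begin{equation}\label{eqn:splitting}
E \cong \langle \delta(p_1),-\delta(p_0) \rangle \perp E',
\qquad E' \defl (\delta E)^{\perp}.
\end{equation}

Next we show that $\pi \otimes E'$ is hyperbolic. Since $\beta$ is nondegenerate,
$E'$ is the annihilator of $\delta$. It is thus a module over
$C \defl E/\delta E$, and $C$ acts by self-adjoint operators. The
finite-dimensional algebra $C$ is a product of local algebras $C_i$, and $E'$ is
accordingly an orthogonal sum of $C_i$-modules $E'_i$. Let $L_i$ be the residue
field of $C_i$. As $L_i/K$ is separable, we can lift a primitive element by
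Hensel's lemma and regard $L_i$ as a $K$-subalgebra of $C_i$.

The polynomials $q,f,g,\delta$ have a common zero in $L_i$, so $\pi$ is isotropic
over $L_i$. An isotropic four-dimensional form whose determinant is a square is
hyperbolic, so there is a plane $U \subseteq L_i^4$ which is totally isotropic
for $\pi$. On the space $K^4 \otimes_K E'_i=L_i^4 \otimes_{L_i} E'_i$,
self-adjointness gives
\[
(\pi \otimes \beta)(\lambda \otimes e,\lambda' \otimes e')
=\beta\bigl(\pi(\lambda,\lambda')e,e'\bigr)
\qquad (\lambda,\lambda' \in L_i^4,\; e,e' \in E'_i).
\]
Hence $U \otimes_{L_i} E'_i$ is totally isotropic of half the dimension. So each
$\pi \otimes E'_i$ is hyperbolic, and so is $\pi \otimes E'$.

Now multiply \eqref{eqn:splitting} by $\pi$. By Lemma~\ref{lemma:hyperbolic} we
obtain $\delta(p_1)\pi=\delta(p_0)\pi$ in $W(K)$, so these two forms are
isometric. The last claim follows since $\pi$ represents $1$.
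\end{proof}

\section{Nontriviality modulo 8}\label{section:nontriviality}

Let $\bar{\pi}(b) \defl b_0^2+ub_1^2+vb_2^2+uvb_3^2$ be the reduction of $\pi$ to
$k$. It is additive in $b$. It is also anisotropic, because $1,u,v,uv$ are
linearly independent over the subfield $\mathbb{F}_2(u^2,v^2,t^2)$ of squares.

\begin{prop}\label{prop:nontrivial}
There is no $a \in K^4$ with $\pi(a) \in 1+4t+8\cO$.
\end{prop}

\begin{proof}
Suppose that $a$ is such a vector. Then $a \in \cO^4$, for otherwise multiplying
$a$ by a suitable positive power of $2$ and reducing would give a nontrivial zero
of $\bar{\pi}$. The reduction of $a-(1,0,0,0)$ is a zero of $\bar{\pi}$ by
additivity, so $a=(1,0,0,0)+2c$ with $c \in \cO^4$. Then
$\pi(a)=1+4\bigl(c_0+\pi(c)\bigr)$, and the reduction $b \in k^4$ of $c$
satisfies
\begin{equation}\label{eqn:degree}
t=b_0+\bar{\pi}(b).
\end{equation}

Expand the $b_i$ as Laurent series in $t^{-1}$ over $\mathbb{F}_2(u,v)$, and let
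$m$ be the largest exponent of $t$ occurring in any of them. Since $\bar{\pi}$ is
anisotropic, $\bar{\pi}(b)$ has degree exactly $2m$ in $t$. So the right hand
side of \eqref{eqn:degree} has degree at most $0$ if $m \leq 0$, and degree $2m$
if $m>0$. In neither case can it be equal to $t$.
\end{proof}

\section{Counterexamples}\label{section:counterexamples}

It remains to put the pieces together.

\begin{thm}\label{thm:not_free}
The kernel of $(1+tx,y,z) \colon B^3 \rightarrow B$ is not free.
\end{thm}

\begin{proof}
The two hypotheses of Proposition~\ref{prop:reduction} are supplied by
Propositions~\ref{prop:index} and~\ref{prop:nontrivial}.
\end{proof}

A unimodular row is a split epimorphism, so the formation of its kernel commutes
with arbitrary base change. We use this in each of the remaining proofs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eqn:unimodular} we have $P \oplus R[t] \cong R[t]^3$. The module $P/tP$
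is the kernel of $(1,y,z)$, hence free. If $P$ were extended, it would be
isomorphic to $(P/tP) \otimes_R R[t]$, hence free as well. Then
$P \otimes_{R[t]} B$ would be free, contrary to Theorem~\ref{thm:not_free}.
\end{proof}

Projective modules over a local ring are free, so the next corollary disproves
the Hermite ring conjecture in its original form. The dimension cannot be
lowered: by a theorem of Yengui \cite{YENGUI}, $A[t]$ is Hermite for every ring
$A$ of Krull dimension at most one.

\begin{cor}
Let $\mathfrak{m} \defl (x,y,z) \subseteq R$. Then $R_{\mathfrak{m}}$ is a
two-dimensional noetherian local unique factorization domain, and
$R_{\mathfrak{m}}[t]$ is not Hermite.
\end{cor}

\begin{proof}
The forms $x^2+uy^2+vz^2$ and $x^2+uy^2$ are anisotropic over
$\mathbb{F}_2(u,v)$, hence irreducible. So $R$ is a two-dimensional affine domain
in which $z$ is prime. Eliminating $v$ shows that $R[z^{-1}]$ is a localization
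of $\mathbb{F}_2[u,x,y,z]$. By Nagata's criterion $R$ has unique factorization,
and so does $R_{\mathfrak{m}}$.

If $\mathfrak{n} \neq \mathfrak{m}$ is a maximal ideal of $R$, then $y$ or $z$ is
a unit in $R_{\mathfrak{n}}$, so $P_{\mathfrak{n}}$ is free. Quillen's patching
theorem \cite[Theorem~1]{QUILLEN} states that a finitely presented $R[t]$-module
is extended if its localizations at all maximal ideals of $R$ are extended. By
Theorem~\ref{thm:main}, the stably free module $P_{\mathfrak{m}}$ is therefore
not free.
\end{proof}

Murthy's $(a,b,c)$-problem \cite[Problem~VIII.5.7]{LAM}, in the formulation of
\cite[Question~2]{SCHAEPPI_SYMPLECTIC}, asks whether the module in the following
corollary is free. We are not aware of an earlier answer.

\begin{cor}\label{cor:murthy}
Let $\ell \geq 2$ and
$A \defl \mathbb{F}_2[a,x_1,y_1,x_2,y_2]/(x_1y_1+x_2y_2-a^{\ell})$. The kernel of
$(1+a,x_1,x_2) \colon A^3 \rightarrow A$ is not free.
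\end{cor}

\begin{proof}
The row is unimodular since $a^{\ell} \in (x_1,x_2)$. The assignment
\[
a \mapsto tx, \quad x_1 \mapsto y, \quad x_2 \mapsto z, \quad
y_1 \mapsto t^{\ell}x^{\ell-2}uy, \quad y_2 \mapsto t^{\ell}x^{\ell-2}vz
\]
defines a homomorphism $A \rightarrow B$ which carries it to the row of
Theorem~\ref{thm:not_free}.
\end{proof}

\end{document}
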